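\documentclass[aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb E}
\begin{document}
\title{An exact training response law explains how deep neural networks age under label noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A neural network trained on one input with noisy labels responds less and less to each training step. This aging has been described by an empirical law, a power of time multiplied by a response kernel. We prove the exact late-time law for finite ELU networks of any depth, trained at a fixed small learning rate $\eta$. The response is a constant floor plus an exponential aging factor multiplied by a fixed kernel, with two such terms for unbiased labels. The rate is an explicit Lyapunov exponent. If the units of the last hidden layer have separate biases, the law holds from every initialization with probability at least $1-e^{-c/\eta}$. With shared biases, it holds almost surely on runs that stay bounded and nondegenerate. A power law can still arise in an average over initializations, where saturated units act as traps.
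\end{abstract}
\maketitle

\section{Introduction}
Training makes a neural network a dynamical system driven by its data. A step that corrects the prediction at one input, $x_o$, also shifts the prediction at any other input, $x$. This shift, the training response $\Delta(x_o,x)$, is governed by the neural tangent kernel. The kernel is constant at infinite width \cite{ntk}. At finite width it evolves, and its evolution decides whether the network can go on learning.

Nakazato \cite{nak22} measured the response of small convolutional networks trained on a single bit string, with a binary label drawn afresh at every step. The measurements were summarized by the law
\begin{equation}\label{old}
\frac{\Delta(x_o,x)}{y-f(x_o)}\propto t^{-\alpha}\,\mathcal K(x_o,x,t),
\end{equation}
with a kernel nearly linear in the Hamming distance. That paper also suggested that noise drives the network toward a state with no response. A later study of one hidden layer \cite{nak24} traced the power law for noiseless labels to the saturation of the output sigmoid. It noted that this mechanism fails for noisy labels, and attributed their aging to features lost in the flat part of the activation. It gave no law for that case.

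The theory of label noise gives part of the answer. Stochastic gradient descent (SGD) with noisy labels reduces the trace of the tangent kernel \cite{blanc,damian}. As $\eta\to0$, it follows a projected gradient flow of this trace for times of order $\eta^{-2}$ \cite{lwa}. For one data point, Blanc et al.\ \cite{blanc} described the local minimizers in two-layer sigmoid networks. Gatmiry et al.\ \cite{gat} proved global convergence for several data points and two layers. Their readout is frozen, their activations satisfy $\phi',\phi'''>0$, and their learning rate depends on the required accuracy. Recent detailed analyses concern linear networks \cite{xu,zhang}. At a fixed learning rate, noise is known to kill ReLU units \cite{corn}, and there are local criteria for attraction to sets of silent units \cite{chen,ziyin}. None of these results gives the response of a deep nonlinear network at a fixed learning rate as $t\to\infty$.

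In this paper, we determine that response for training on one noisy input. All layers are trained, and depth and width are arbitrary. We show that the hidden layers do reach a state with no response, and we compute the rate and the kernel of the approach. The approach is exponential, so (\ref{old}) is not the late-time law. We also identify a mechanism that produces power laws in ensemble averages.

\section{Model}
The network is
\begin{equation}
f(x,w)=\sigma(z(x,w)),\qquad z(x,w)=b+a\cdot h(x,\theta),\qquad h(x,\theta)=\phi(u(x,\theta))\in\mathbb R^M .
\end{equation}
Here $\sigma$ is the logistic function. The ELU activation is $\phi(u)=u$ for $u\ge0$ and $\phi(u)=e^u-1$ for $u<0$. The pre-activation $u$ of the last hidden layer is computed by any finite composition of dense or convolutional layers and ELU units, with parameters $\theta$. Thus $u$ has a locally Lipschitz gradient of at most polynomial growth in $\theta$. We write $w=(b,v)$ and $v=(a,\theta)$. An omitted input is always $x_o$.

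The labels $y_t\in\{0,1\}$ are independent, with mean $p\in(0,1)$. One SGD step is
\begin{equation}\label{sgd}
w_{t+1}=w_t+s_t\nabla z(w_t),\qquad s_t=\eta\,\psi(z_t,y_t),\qquad \psi(z,y)=\omega(z)(y-\sigma(z)).
\end{equation}
We allow the squared loss, $\omega=\sigma'$, and the cross entropy, $\omega=1$. The mean step vanishes at $z_*=\log(p/(1-p))$.

Let $\Theta(x_o,x)=\nabla z(x_o,w)\cdot\nabla z(x,w)$. With $J=\partial u/\partial\theta$ and the entrywise product $\circ$, put
\begin{equation}
K=JJ^{\top},\qquad X=\nabla_vz=\bigl(h,\,J^\top(\phi'(u)\circ a)\bigr),\qquad \Theta=\Theta(x_o,x_o)=1+|X|^2 .
\end{equation}
The constant $1$ comes from the output bias. For bounded $v$, the shift of $f(x)$ in one step satisfies
\begin{equation}\label{resp}
\frac{\Delta_t(x_o,x)}{y_t-f(x_o,w_t)}=\eta\,\omega(z_t)\sigma'(\zeta_t)\bigl[\Theta_t(x_o,x)+O(\eta|X_t|^2)\bigr],
\end{equation}
where $\zeta_t$ lies between the old and the new logit at $x$. We therefore study $\Theta_t(x_o,x)$.

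We call a point $v=(0,\theta)$ \emph{silent} if $u(\theta)=0$ and $K(\theta)$ is positive definite. At such a point $X=0$. We say that the biases are \emph{separate} if every unit of the last hidden layer has its own additive bias, used nowhere else. Then $K\succeq I$ everywhere. This covers a dense last hidden layer on top of any convolutional network, and in particular the ELU model of \cite{nak24}. An ordinary convolution shares its biases. In that case $K$ is positive definite whenever the input patches of the last convolution, each with a $1$ appended, are linearly independent.

\section{Results}
At a silent point only the output bias moves, by the Markov chain $b\mapsto b+\eta\psi(b,y)$. For small $\eta$ this chain has a unique stationary law (Lemma \ref{chain}). Let $S$ be its stationary step, and define
\begin{equation}
\Lambda(q)=\E\log(1+qS).
\end{equation}
This function does not depend on the network.

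\begin{theorem}[Training response law]\label{law}
Fix $R,\kappa>0$. Let $\mathcal R$ be the event that $|v_t|\le R$ and $K(\theta_t)\succeq\kappa I$ for all $t$. There is $\eta_0>0$ such that, for $\eta<\eta_0$ and every $w_0$, the following hold almost surely on $\mathcal R$.

(i) The parameters $v_t$ converge exponentially to a silent point $(0,\theta_\infty)$.

(ii) Let $k^2$ be the smallest eigenvalue of $K(\theta_\infty)$, with $k>0$, and put
\begin{equation}
A_t^\pm=\prod_{j<t}(1\pm ks_j),\qquad \lambda=\max\{\Lambda(k),\Lambda(-k)\}.
\end{equation}
Then $t^{-1}\log A_t^\pm\to\Lambda(\pm k)$. There are vectors $e^\pm$ in the $k^2$-eigenspace, with $e^\pm=0$ if $\Lambda(\pm k)<\lambda$, and a number $\lambda'<\lambda$, such that for each $x$
\begin{align}
\Theta_t(x_o,x)&=1+A_t^+\mathcal K^+(x)+A_t^-\mathcal K^-(x)+O(e^{\lambda't}),\qquad \mathcal K^\pm(x)=e^\pm\cdot h(x,\theta_\infty),\label{off}\\
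\Theta_t(x_o,x_o)&=1+2|A_t^+e^+|^2+2|A_t^-e^-|^2+O(e^{(\lambda+\lambda')t}).\label{diag}
\end{align}

(iii) The rate is
\begin{equation}\label{rate}
\lambda=-\tfrac12\,\eta^2k^2\,\omega(z_*)^2\,p(1-p)\,(1+O(\eta)).
\end{equation}
The difference $\Lambda(k)-\Lambda(-k)$ has the sign of $1-2p$, and vanishes for $p=1/2$.

(iv) If $w_0$ lies outside a Lebesgue-null set, which may depend on $\eta$, then $(e^+,e^-)\ne0$. In that case $t^{-1}\log(\Theta_t(x_o,x_o)-1)\to2\lambda$.
\end{theorem}

The second theorem removes the condition $\mathcal R$.

\begin{theorem}[Global validity]\label{global}
Suppose the biases are separate. For every bounded set of initial parameters there are $R,c,\eta_0>0$ such that, with $\kappa=1$,
\begin{equation}
\Pr(\mathcal R)\ge1-e^{-c/\eta}\qquad(\eta<\eta_0)
\end{equation}
for every $w_0$ in that set. With shared biases, the same bound holds, for suitable $R$ and $\kappa$, on a neighborhood of any $(z_*,v)$ with $v$ silent.
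\end{theorem}

For biased labels, (\ref{off}) has a single term above the floor. It is a product of an aging factor and a kernel, as in (\ref{old}). The factor is exponential, and the kernel does not depend on time. For unbiased labels, two modes have the same rate. In both cases the response at $x_o$ approaches its floor twice as fast as the response at an input where the kernel is nonzero. The prefactor in (\ref{resp}) only fluctuates. By Lemma \ref{chain}, its time average tends to $\eta\,\omega(z_*)p(1-p)(1+O(\eta))$. So the measured response does not decay to zero.

The kernel vanishes at $x_o$. Suppose the input has $n$ bits and each unit of the last hidden layer reads at most $\ell$ of them. Then $\mathcal K^\pm$ is a multilinear polynomial of degree at most $\ell$ in the indicators of the flipped bits, with no constant term. At Hamming distance $d$, a product of $j$ distinct indicators has mean $\binom dj/\binom nj\le(d/n)^j$, as in the symmetrization of Minsky and Papert \cite{mp}. The averaged kernel is therefore a polynomial in $d$ of degree at most $\ell$. Its single-bit terms give the linear part.

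The proofs are in the Appendix. They start from the fact that an SGD step leaves the gradient line of $z$ by about $-\frac14s_t^2\nabla\Theta$, whatever the label \cite{bd}. In the slow time $\tau=\frac14\sum s_t^2$, the parameters follow
\begin{equation}\label{slow}
\dot m\in-P(m)\,\partial\Theta(m),\qquad z(m)=z_*,
\end{equation}
where $P=I-\nabla z\nabla z^\top/\Theta$. This is the flow of \cite{lwa}, written with a generalized gradient because $\phi''$ jumps. The proof has three main steps. First, the flow has finite length, although saturated ELU units create arbitrarily flat plateaus. Second, SGD is captured forever by a neighborhood of a silent point whose size does not depend on $\eta$. Third, the linearized steps at that point commute, which gives the exact rate.

The plateaus also show how a power law can appear. They act like the traps in Bouchaud's model of aging \cite{bou}.

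\begin{proposition}\label{trap}
Take one dense hidden layer, and start (\ref{slow}) at $a=0$, $b=z_*$. Let the initial $u_i$ have a common law with finite variance, and put $F(L)=\Pr(u_i<-L)$. There are $c,C>0$ such that, for large $\tau$,
\begin{equation}
cF(\log\tau+C)\le\E[\Theta(\tau)-1]\le CF(\log\tau-C)+Ce^{-c\tau}.
\end{equation}
\end{proposition}
\begin{proof}
By (\ref{sum}) below, $a$ stays zero. Hence $\Theta-1=\sum_i\phi(u_i)^2$ and $\dot u_i=-2(1+|x_o|^2)\phi(u_i)\phi'(u_i)$. While $u_i<-1$, the quantity $e^{-u_i}$ decreases at a speed between two positive constants. A unit starting at $-L$, with $L$ large, thus needs a time of order $e^L$ to reach $-1$. Until then, $1/3<\phi(u_i)^2<1$. Once $u_i\ge-1$, it decays exponentially. So units with $L>\log\tau+C$ are still trapped at time $\tau$, and units with $L\le\log\tau-C$ have been free since time $\tau/2$.
\end{proof}

An exponential tail, $F(L)=e^{-\alpha L}$, gives an averaged excess response of order $\tau^{-\alpha}$. A Gaussian tail with variance $\varsigma^2$ gives $\log\E[\Theta-1]\sim-(\log\tau)^2/(2\varsigma^2)$. This resembles a power law with a slowly drifting exponent. Each single trajectory still ends in exponential decay.

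\section{Discussion}
The results confirm the suggestion of \cite{nak22} that noise leads to a state with no response, with one exception: the output bias keeps responding. In the limit, a step on $x_o$ shifts the logit of every input by the same amount, and no other parameter moves. The slope of the kernel therefore vanishes for every $p$. The growing slope reported for biased labels cannot persist on the runs covered here. The lasting effect of the label bias is to select one of the two modes.

The final state is not caused by saturation. With separate biases, every saturated unit of the last hidden layer eventually returns to $u=0$, where ELU has its largest slope. Saturation only delays the aging. This refines the explanation in \cite{nak24}.

The results have limits. They concern one training input, as in the measurements behind (\ref{old}), so they do not contain the result of \cite{gat} for several inputs. They do not cover ReLU. For shared biases, we have not shown that a general initialization leads to $\mathcal R$. The threshold $\eta_0$ is not explicit, and we do not claim that it exceeds the learning rate used in \cite{nak22}. Proposition \ref{trap} gives one mechanism for a power law, but does not prove that it produced the measured curves.

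\section*{Appendix}
The constants $c,C>0$ may change from line to line. They depend on the network, on $p$ and on the bounded set under discussion. They do not depend on $\eta$ or $t$, except in the pathwise estimates of the last two subsections, where they may depend on $\eta$ and on the run.

\subsection*{Fluctuations of the output}
Let $T_R$ be the first time that $|v_t|>R$. Put $t_0=\lceil\eta^{-7/4}\rceil$ and $d_t=\sigma(z_t)-p$.

\begin{lemma}\label{out}
Fix $R,B_0>0$ and $\delta\in(0,1)$. If $\eta$ is small and $|z_0-z_*|\le B_0$, then with probability at least $1-e^{-c/\eta}$ the following hold for all $t\le T_R$.

(G1) If $t\le t_0$, then $|z_t-z_*|\le B$, where $B$ depends only on $B_0$ and $p$.

(G2) If $t\ge t_0$, then $|z_t-z_*|\le\delta+\eta^3t$.

(G3) At most $t_0+\sqrt\eta\,t$ of the times $j<t$ have $|z_j-z_*|>1$.

Moreover, let $\eta$ be small depending on $R$, and let $w_0$ be arbitrary. Almost surely on $\{T_R=\infty\}$, we have $z_t=O(\log t)$, the empirical laws of $z_t$ are tight, and $\limsup t^{-1}\sum_{j<t}d_j^2\le C\eta$.
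\end{lemma}
\begin{proof}
Let $W(z)=\int_{z_*}^z(\sigma-p)/\omega$. This function grows at least linearly, and $|W''|\le2/\omega$ because $|\omega'|\le\omega$. For $t<T_R$ we have $z_{t+1}=z_t+s_t\Theta_t+O(s_t^2)$, with $|s_t|\le\eta\omega(z_t)$ and $1\le\Theta_t\le C$. Hence
\[
W(z_{t+1})-W(z_t)=\eta\Theta_t\bigl[-d_t^2+d_t(y_t-p)\bigr]+O(\eta^2).
\]
Put $U_t=e^{\gamma W(z_t)/\eta}$, where $\gamma$ is fixed with $\gamma\Theta_t\le4$. Hoeffding's lemma gives
\begin{equation}\label{hoef}
\E[U_{t+1}\mid\mathcal F_t]\le U_t\exp(-\gamma d_t^2/2+C\eta),
\end{equation}
where $\mathcal F_t$ is the history. If $d_t^2\ge C_1\sqrt\eta$, with $C_1$ large, the last factor is at most $e^{-\sqrt\eta}$. Otherwise $W(z_t)\le C\sqrt\eta$. In both cases
\begin{equation}\label{geo}
\E[U_{t+1}\mid\mathcal F_t]\le e^{-\sqrt\eta}U_t+e^{C/\sqrt\eta}.
\end{equation}
Thus $\E[U_t;t\le T_R]\le U_0e^{-t\sqrt\eta}+e^{C/\sqrt\eta}$. By Markov's inequality, the event $W(z_t)>W(z_0)+1$ has probability at most $e^{-c/\eta}$ at each time $t\le T_R$. Likewise, (G2) fails at a time $t\ge t_0$ with probability at most $\exp(C/\sqrt\eta-c(1+\eta^3t)/\eta)$. Summing over $t$ proves (G1) and (G2). The same moment bound and the Borel--Cantelli lemma give $z_t=O(\log t)$.

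By (\ref{hoef}), the process $U_t\exp\sum_{j<t}(\gamma d_j^2/2-C\eta)$, stopped at $T_R$, is a nonnegative supermartingale. Its maximal inequality gives $\sum_{j<t}d_j^2\le C(\eta^{-1}+\eta t)$ for all $t\le T_R$, except with probability $e^{-1/\eta}$. This proves (G3). Its almost sure boundedness gives the bound on the limit superior.

Finally, by Jensen's inequality, $U_t^{1/2}$ satisfies a contraction of the form (\ref{geo}). Its martingale increments before $T_R$ are bounded in $L^2$. By the martingale law of large numbers, its time averages stay bounded. This proves tightness.
\end{proof}

When $|z_j-z_*|\le1$, we have $s_j^2\ge2c_0\eta^2$, with $c_0>0$ depending only on $p$. So for $t_*=O(\eta^{-2})$ and small $\eta$, (G3) implies
\begin{equation}\label{clock}
\sum_{t_*\le j<t}s_j^2\ge c_0\eta^2(t-t_*)-1 .
\end{equation}

\begin{lemma}\label{chain}
For small $\eta$, the maps $\mathsf B_y(b)=b+\eta\psi(b,y)$ have a unique stationary law $\pi$. Almost surely on $\{T_R=\infty,\ a_t\to0\}$, the empirical law of $(b_t,y_t)$ converges to $\pi\otimes\mathrm{Bernoulli}(p)$. We have $\E S=0$. For each polynomial $g$, the $\pi$-mean of $g(\sigma(b))$ is $g(p)+O(\eta)$.
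\end{lemma}
\begin{proof}
The maps $\mathsf B_y$ are increasing homeomorphisms, and we use a standard monotonicity argument \cite{df}. The difference $\Xi$ of two stationary distribution functions satisfies
$\Xi=p\,\Xi\circ\mathsf B_1^{-1}+(1-p)\,\Xi\circ\mathsf B_0^{-1}$
and vanishes at $\pm\infty$. Suppose $\Xi(b^{(n)})\to\sup\Xi>0$. Then $b^{(n)}$ is bounded, and $\Xi(\mathsf B_1^{-j}b^{(n)})\to\sup\Xi$ for every $j$. But $\mathsf B_1(b)>b$ everywhere, so $\mathsf B_1^{-j}\to-\infty$ uniformly on bounded sets. This contradiction, applied to $\pm\Xi$, proves uniqueness.

On the stated event, $z_t-b_t\to0$, so the empirical laws of $b_t$ are tight. Apply the martingale law of large numbers to a countable dense family of smooth, compactly supported test functions of $b_{t+1}$ and of $(b_t,y_t)$. It shows that every limit point is the product of a stationary law and the label law. The same argument applies to the chain itself, which is a network with no hidden units. This gives existence, and Lemma \ref{out} gives $\E_\pi d^2\le C\eta$ for $d=\sigma(b)-p$.

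Since $\sum_{j<t}s_j=b_t-b_0=o(t)$, we have $\E S=0$, that is, $\E_\pi[\omega d]=0$. Now $\omega$ is a polynomial in $d$ with a positive constant term. So $\E_\pi d=O(\eta)$, and the last claim follows.
\end{proof}

\subsection*{The slow flow}
Replace each ELU unit, evaluated on $x_o$, by one of its two smooth branches. A choice $\nu$ of branches gives smooth functions $z_\nu$ and $\Theta_\nu=|\nabla z_\nu|^2$. Call $\nu$ \emph{active} at $w$ if it agrees with the signs of all pre-activations, a zero being compatible with both branches. Then $z_\nu=z$ and $\nabla z_\nu=\nabla z$ at $w$. Let $\partial\Theta(w)$ be the convex hull of the active gradients $\nabla\Theta_\nu(w)$. This map is upper semicontinuous.

Two Lipschitz functions of one variable have equal derivatives almost everywhere on the set where they agree. So along a Lipschitz curve $m$, at almost every time, $\dot\Theta=\xi\cdot\dot m$ for all $\xi\in\partial\Theta(m)$. This is a simple case of the chain rule in \cite{ddkl}. For a solution $\dot m=-P\xi$ of (\ref{slow}), it gives
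\begin{equation}\label{diss}
\dot\Theta=-|\dot m|^2,\qquad |\xi\cdot e|\le|\dot m||e|\quad\text{for every }e\perp\nabla z .
\end{equation}

As in \cite{katz,lwa}, let $\Phi(w)$ be the point where the gradient line of $z$ through $w$ meets $\{z=z_*\}$. It is obtained by following the field $\nabla z/\Theta$ for the time $z_*-z(w)$. This field is locally Lipschitz and has norm at most $1$. So $\Phi$ is defined everywhere, is locally Lipschitz, and satisfies $|\Phi(w)-w|\le|z(w)-z_*|$.

\begin{lemma}\label{limit}
Consider runs with $\eta_n,\delta_n\to0$ whose initial points converge to $w_0$. Suppose that (G1)--(G3) hold, with a common $B$, until $|v_t|$ first exceeds $n$. Along a subsequence, there is a solution $m$ of (\ref{slow}) on $[0,\infty)$, starting at $\Phi(w_0)$, with the following property. For each $\tau$ there are times $t_n\ge t_0$ with $t_n=O(\eta_n^{-2})$, such that $w_{t_n}\to m(\tau)$ and the runs are uniformly bounded up to $t_n$.
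\end{lemma}
\begin{proof}
Let $\chi_r$ be the gradient flow of $z$. Along it, $d\nabla z/dr=\frac12\nabla\Theta_\nu$ for an active $\nu$, at almost every $r$. Taylor's formula with integral remainder gives
\[
w_{t+1}=\chi_{s_t}(w_t)-\tfrac14s_t^2\xi_t,
\]
where $\xi_t$ is an average of elements of $\partial\Theta$ along the arc. Put $m_t=\Phi(w_t)$. Since $\Phi\circ\chi_r=\Phi$, we have $|m_{t+1}-m_t|\le Cs_t^2$ on bounded sets. By (G1) and $t_0\eta^2\to0$, the runs stay bounded up to $t_0$, and $m_{t_0}\to\Phi(w_0)$.

On bounded sets, Gronwall's inequality gives
\[
\Phi(w')-\Phi(w)=P(w)(w'-w)+O\bigl((|z(w)-z_*|+|w'-w|)\,|w'-w|\bigr).
\]
So for $t\ge t_0$ with $t=O(\eta^{-2})$, (G2) yields $m_{t+1}-m_t=-\frac14s_t^2(P(m_t)\xi_t+o(1))$. The arc defining $\xi_t$ lies within $o(1)$ of $m_t$.

Interpolate $m_t$ linearly in the clock $\frac14\sum_{t_0\le j<t}s_j^2$, which gains at least $c\eta^2$ per step. Stop the curves when they leave a large ball. They are uniformly Lipschitz, so a subsequence converges to a curve $m$. Near a time $\tau$ before the exit, their velocities lie, for large $n$, in an arbitrarily small neighborhood of the convex set $-P\partial\Theta(m(\tau))$. Hence so do the difference quotients of $m$, and $m$ solves (\ref{slow}). By (\ref{diss}), $|m(\tau)-m(0)|^2\le\tau\Theta(m(0))$. So on any finite interval the stopping does not occur if the ball is large enough. A diagonal argument finishes the proof.
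\end{proof}

\begin{lemma}\label{flow}
(a) A solution of (\ref{slow}) that stays in $\{|v|\le R,\ K\succeq\kappa I\}$ accumulates at a silent point. (b) With separate biases, every solution has finite length, and hence converges to a silent point.
\end{lemma}
\begin{proof}
Write $\Theta=1+|h|^2+G$, where $G=|J^\top(\phi'(u)\circ a)|^2$. The vector with components $(b-z_*,a,0)$ is tangent to $\{z=z_*\}$. Its product with any $\xi\in\partial\Theta$ is $2G$, because $G$ is quadratic in $a$. Therefore
\begin{equation}\label{sum}
\frac{d}{d\tau}\bigl(|a|^2+(b-z_*)^2\bigr)=-4G,\qquad G\le C|\dot m| .
\end{equation}
In particular $a$ and $b$ are bounded. So is $h$, since $\Theta$ decreases.

(a) By (\ref{diss}), $|\dot m|\to0$ along a sequence of times. At a limit point, $P\xi=0$ for some $\xi\in\partial\Theta$, and $G=0$. Since $K$ is invertible and $\phi'>0$, this forces $a=0$. Then $\xi=\nabla|h|^2$, which is orthogonal to $\nabla z$. So $J^\top(\phi(u)\circ\phi'(u))=0$, and $u=0$.

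(b) Suppose $u_i\neq0$. Increase the bias of unit $i$ at unit speed, change $a_i$ at speed $-a_i\mathbf 1_{\{u_i<0\}}$, and adjust $b$ to keep $z$ fixed. This tangent vector has bounded length. To first order it preserves $\phi'(u)\circ a$, and $J$ does not depend on this bias. So its product with $\xi$ is $2h_i\phi'(u_i)$, and (\ref{diss}) gives
\begin{equation}\label{unit}
|h_i|\,\phi'(u_i)\le C|\dot m|\qquad\text{for all }i .
\end{equation}
Let $\mathcal I=\{i:\phi'(u_i)<1/2\}$ be the set of saturated units, and let $\varepsilon=\sum_{i\in\mathcal I}\phi'(u_i)$. On $\mathcal I$ we have $|h_i|=1-\phi'(u_i)>1/2$. So (\ref{unit}) gives $\varepsilon\le C|\dot m|$, and also $|h_i|\le C|\dot m|$ off $\mathcal I$. Thus $\Theta-1=|\mathcal I|+O(|\dot m|)$, and the limit $\Theta_\infty$ of $\Theta$ is an integer.

Put $E=\Theta-\Theta_\infty$. We may assume $E>0$ at all times, since otherwise the curve stops. We claim that $E\le C|\dot m|^2$ at almost every late time. This is clear when $|\dot m|$ exceeds a small constant. Otherwise $|\mathcal I|=\Theta_\infty-1$, and $1-h_i^2\ge\phi'(u_i)$ on $\mathcal I$ gives
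\begin{equation}\label{exc}
E\le G+C|\dot m|^2-\varepsilon .
\end{equation}
In either case $E\le C|\dot m|$. Since $\dot E=-|\dot m|^2$, the length traveled is at most $C+C\log(1/E)$. The polynomial growth of $J$ then gives
\begin{equation}\label{Kb}
\|K\|\le CE^{-1/2}.
\end{equation}

Let $a'$ be $a$ with the entries in $\mathcal I$ set to zero. Put $g_1=J^\top(\phi'\circ a')$ and $g_2=J^\top(\phi'\circ(a-a'))$, so that $G=|g_1+g_2|^2$. The tangent vector $(-a'\cdot h,a',0)$ has length at most $C|g_1|$, because $K\succeq I$. Its product with $\xi$ is $2g_1\cdot(g_1+g_2)$. Hence $|g_1|\le|g_2|+C|\dot m|$. Also $|g_2|^2\le C\|K\|\varepsilon^2$. Now (\ref{exc}) becomes
\[
E\le C|\dot m|^2+C_2\|K\|\varepsilon^2-\varepsilon .
\]
If $C_2\|K\|\varepsilon\le1$, the claim follows. If not, then $|\dot m|\ge c\varepsilon\ge c/\|K\|\ge c\sqrt E$ by (\ref{Kb}), and the claim follows again.

We finish as in the argument of \L ojasiewicz \cite{loj}. The claim gives $|\dot m|\le C|\dot m|^2/\sqrt E=-2C\,d\sqrt E/d\tau$, so the length is finite. The limit is silent by (a).
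\end{proof}

\subsection*{Capture at a fixed learning rate}
\begin{lemma}\label{cap}
Let $v_*$ be silent, and let $B,\rho>0$. There is a neighborhood $\mathcal N$ of $v_*$ such that the following holds for all small $\eta$. Suppose $v_{t_*}\in\mathcal N$. Suppose that (\ref{clock}) and $|z_t-z_*|\le B+\eta^3(t-t_*)$ hold for as long as $|v_t-v_*|\le\rho$. Then $|v_t-v_*|\le\rho$ for all $t\ge t_*$, and $v_t$ converges exponentially to a silent point.
\end{lemma}
\begin{proof}
Shrink $\rho$ so that $K\succeq\kappa I$ on the ball, for some $\kappa>0$. There $|X|$ is comparable to $|a|+|u|$. Let $\Psi_r$ be the flow of the field $X$ on $v$-space. Define
\[
\beta_t=b_t-z_*,\qquad \bar v_t=\Psi_{-\beta_t}(v_t),\qquad N_t=|X(\bar v_t)|,\qquad
H=\begin{pmatrix}0&J\\J^\top&0\end{pmatrix}\ \text{at }\bar v_t .
\]
The vector $X(\bar v_t)$ lies in the range of $H$. On that range, the eigenvalues of $H$ have modulus at least $\sqrt\kappa$.

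Fix $t$ and drop the index. Write $\Gamma$ for any factor of the form $e^{C(1+|\beta|)}$. Suppose that $|\bar v-v_*|\le\rho/2$ and that $\Gamma N$ is small. Then all flow lines below stay within $\Gamma N$ of $\bar v$. In that region $a$ and $u$ are $O(\Gamma N)$. Since $J$ and $\phi'$ are Lipschitz,
\begin{equation}\label{lin}
X(v')-X(v'')=H(v'-v'')+O(\Gamma N|v'-v''|).
\end{equation}
For $|r|\le|\beta|+1$, Gronwall's inequality now gives
\[
\Psi_r(v')-\Psi_r(v'')=e^{rH}(v'-v'')+O(\Gamma N|v'-v''|),\qquad
X(\Psi_rv')=e^{rH}X(v')+O(|r|\Gamma N^2),
\]
where the second relation is used for $v'=v_t$ and $v'=\bar v_t$. Put $\mathsf F=-\int_0^s(e^{rH}-I)\,dr$. This matrix is $O(s^2)$ and commutes with $H$. The error of one step is
\[
v_{t+1}-\Psi_s(v_t)=\mathsf Fe^{\beta H}X(\bar v_t)+O(s^2\Gamma N^2).
\]
Apply $\Psi_{-\beta-s}$ to both points. The factors $e^{\pm\beta H}$ cancel, and
\[
\bar v_{t+1}-\bar v_t=e^{-sH}\mathsf FX(\bar v_t)+O(s^2\Gamma N^2).
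\]
Since $H\mathsf F=I+sH-e^{sH}$, (\ref{lin}) gives
\[
X(\bar v_{t+1})=e^{-sH}(I+sH)X(\bar v_t)+O(s^2\Gamma N^2).
\]
We have $0<e^{-r}(1+r)\le1-r^2/4$ for $|r|\le1/2$. So, while $\Gamma N$ is small,
\[
N_{t+1}\le(1-\kappa s_t^2/8)N_t,\qquad |\bar v_{t+1}-\bar v_t|\le Cs_t^2N_t\le C(N_t-N_{t+1}).
\]
Thus $\bar v_t$ moves by at most $CN_{t_*}$ in total. By (\ref{clock}), $N_t\le CN_{t_*}e^{-c\eta^2(t-t_*)}$. By the bound on $z_t$, $\Gamma\le Ce^{C\eta^3(t-t_*)}$. For small $\eta$, it follows that $\Gamma N_t\le CN_{t_*}e^{-c\eta^2(t-t_*)}$. If $\mathcal N$ is small enough, these estimates preserve our assumptions by induction. Finally, $|X(v_t)|\le\Gamma N_t$, which proves the convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
We claim that, for some $n$ and all small $\eta$, conditions (G1)--(G3) with $R=n$ and $\delta=1/n$ imply $T_n=\infty$. Otherwise we can choose counterexamples with $\eta_n\to0$ and convergent initial points. Lemma \ref{limit} gives a solution of (\ref{slow}), and Lemma \ref{flow}(b) shows that it converges to a silent point. Take $\mathcal N$ from Lemma \ref{cap}, with $B=2$ and $\rho=1$. For large $n$, the runs enter $\mathcal N$ at a time $t_*\ge t_0$ of order $\eta_n^{-2}$, and are uniformly bounded until then. Lemma \ref{cap} keeps them bounded forever, a contradiction. The claim and Lemma \ref{out} prove the first statement. The second follows from Lemmas \ref{out} and \ref{cap} with $t_*=0$.
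\end{proof}

\begin{proof}[Proof of Theorem \ref{law}(i)]
Let $\mathcal E$ be the event that $\mathcal R$ fails or $v_t$ converges exponentially to a silent point. Repeat the preceding contradiction argument with Lemma \ref{flow}(a). It shows that, for small $\delta$ and $\eta$, conditions (G1)--(G3) imply $\mathcal E$ whenever $|v_0|\le R$ and $|z_0-z_*|\le1$. So $\mathcal E$ has probability at least $1/2$ from every such state. By the last part of Lemma \ref{out}, almost every run in $\mathcal R$ visits these states infinitely often. At those times $\Pr(\mathcal E\mid\mathcal F_t)\ge1/2$. L\'evy's zero--one law shows that $\mathcal E$ holds almost surely.
\end{proof}

\subsection*{The aging factor and the kernel}
\begin{proof}[Proof of Theorem \ref{law}(ii) and (iii)]
The conditional moments of $S/\eta$ are polynomials in $\sigma(b)$. So Lemma \ref{chain} gives
\[
\E S^2=\eta^2\bigl[\omega(z_*)^2p(1-p)+O(\eta)\bigr],\qquad
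\E S^3=\eta^3\bigl[\omega(z_*)^3p(1-p)(1-2p)+O(\eta)\bigr].
\]
Expanding the logarithm proves (\ref{rate}), and gives $\Lambda(k)-\Lambda(-k)=\frac23k^3\E S^3+O(k^5\eta^5)$. For $p=1/2$, uniqueness of $\pi$ makes $S$ symmetric. This proves (iii).

Put $Y=(a,u)$. Write $h_i=u_i\int_0^1\phi'(ru_i)\,dr$, and average $J$ along the step. Then (\ref{sgd}) takes the exact form
\begin{equation}\label{exact}
Y_{t+1}=\bigl(I+s_tL(v_t,s_t)\bigr)Y_t,\qquad
L(v_\infty,s)=L_\infty=\begin{pmatrix}0&I\\K(\theta_\infty)&0\end{pmatrix},
\end{equation}
where $L$ is Lipschitz. The matrix $L_\infty$ is diagonalizable. Its eigenvalues $q$ are the positive and negative square roots of those of $K(\theta_\infty)$. Its eigenvectors are $(e/q,e)$, where $K(\theta_\infty)e=q^2e$.

By Lemma \ref{chain}, $\Pi_t(q)=\prod_{j<t}(1+qs_j)=e^{\Lambda(q)t+o(t)}$. The function $\Lambda$ is strictly concave, with $\Lambda(0)=\Lambda'(0)=0$. So $\lambda$ is the largest of these exponents, and only $q=\pm k$ can attain it. For every $\epsilon>0$,
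\begin{equation}\label{prop}
\Bigl\|\prod_{j\le i<t}(I+s_iL_\infty)\Bigr\|\le Ce^{(\lambda+\epsilon)(t-j)+\epsilon j}.
\end{equation}

We use asymptotic integration in the manner of Levinson \cite{lev}. By (i), the error $\mathsf r_t=s_t(L(v_t,s_t)-L_\infty)Y_t$ is $O(e^{-ct}|Y_t|)$. Variation of constants, (\ref{prop}) and Gronwall's inequality give $Y_t=O(e^{(\lambda+\epsilon)t})$ for every $\epsilon>0$. Since $|v_t-v_\infty|\le C\sum_{j\ge t}|Y_j|$, we get $\mathsf r_t=O(e^{(2\lambda+\epsilon)t})$ for every $\epsilon>0$. The component of $Y_t$ in the $q$-eigenspace is
\[
Y_t^q=\Pi_t(q)\Bigl[Y_0^q+\sum_{j<t}\Pi_{j+1}(q)^{-1}\mathsf r_j^q\Bigr].
\]
If $\Lambda(q)=\lambda$, the bracket converges, and its tail contributes $O(e^{(2\lambda+\epsilon)t})$. Otherwise $Y_t^q=O(e^{(\max\{\Lambda(q),2\lambda\}+\epsilon)t})$. Hence, for some $\lambda'\in(2\lambda,\lambda)$,
\begin{equation}\label{modes}
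u_t=A_t^+e^++A_t^-e^-+O(e^{\lambda't}),\qquad ka_t=A_t^+e^+-A_t^-e^-+O(e^{\lambda't}).
\end{equation}
The gradients of $z(x_o)$ and $z(x)$ in $\theta$ are both $O(|a|)$. So, with $D_t=|Y_t|+|v_t-v_\infty|$,
\[
\Theta_t(x_o,x)=1+u_t\cdot h(x,\theta_\infty)+O(|Y_t|D_t),\qquad
\Theta_t(x_o,x_o)=1+|u_t|^2+a_t^\top K(\theta_\infty)a_t+O(|Y_t|^2D_t).
\]
Substituting (\ref{modes}) and slightly increasing $\lambda'$ proves (\ref{off}) and (\ref{diag}).
\end{proof}

\subsection*{The slowest mode is present}
\begin{proof}[Proof of Theorem \ref{law}(iv)]
Fix the label sequence. Consider the initial points for which $\mathcal R$, (i), the convergence in Lemma \ref{chain} and $b_t=o(t)$ all hold, but $e^+=e^-=0$. By Fubini's theorem, it suffices to show that they form a null set. They are covered by countably many Borel classes, in each of which
\[
|Y_t|\le C_0e^{\mu t},\qquad |b_t|\le C_0+\epsilon t,\qquad \mu+3\epsilon<\lambda<-3\epsilon,
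\]
with fixed $C_0$, $\mu$ and $\epsilon>0$. Fix $w_0$ in a class, and let $w_0'$ be any other point of that class. We write $\delta$ for differences between the two runs. The quantities $L_\infty$, $s_t$, $\Pi_t$ and $\lambda$ refer to the first run. No constant depends on $w_0'$ or on the time $t_1$ below.

We first bound $\delta w_t$. Let $Q(b)=\int_0^b\omega^{-1}$. Both maps $\mathsf B_y$ are nonexpanding in the coordinate $Q$. For the cross entropy, this is because $0<\mathsf B_y'<1$. For the squared loss, put $s=\eta\psi(b,y)$. Then $(\log\omega)''\ge-1/2$ and $|s|\le\eta\sigma'(b)$ give
\[
\log\frac{\mathsf B_y'(b)\,\omega(b)}{\omega(b+s)}\le-\eta\sigma'(b)^2+s^2/4\le0 .
\]
The true update of $b$ differs from $\mathsf B_y$ only through $a\cdot h$. This term is $O(e^{\mu t})$, and its difference between the runs is $O(e^{\mu t}|\delta v_t|)$. Also $1\le Q'(b)\le4e^{|b|}$. Together with (\ref{exact}), these facts give
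\begin{align*}
|\delta Q_{t+1}|&\le|\delta Q_t|+Ce^{(\mu+\epsilon)t}|\delta w_t|,\\
|\delta v_{t+1}|&\le|\delta v_t|+C|\delta Y_t|+Ce^{\mu t}|\delta w_t|,\\
\delta Y_{t+1}&=(I+s_tL_\infty)\delta Y_t+O(e^{\mu t}|\delta w_t|).
\end{align*}
Start at any time $t_1$. The last line and (\ref{prop}) imply
\[
\sum_{t_1\le t\le T}|\delta Y_t|\le Ce^{\epsilon t_1}|\delta w_{t_1}|+C\sum_{t_1\le t<T}e^{(\mu+\epsilon)t}|\delta w_t| .
\]
Sum the first two lines and apply Gronwall's inequality to $|\delta Q|+|\delta v|$. This gives $\sup_{t\ge t_1}|\delta w_t|\le Ce^{\epsilon t_1}|\delta w_{t_1}|$.

Choose $q=\pm k$ with $\Lambda(q)=\lambda$, and a unit vector $e$ with $K(\theta_\infty)e=k^2e$. The functional $Z(Y)=q\,e\cdot a+e\cdot u$ is a left eigenvector of $L_\infty$ with eigenvalue $q$. Since $\delta Y_t=O(e^{\mu t})$, we have $\Pi_t(q)^{-1}Z(\delta Y_t)\to0$. Solving the recursion for $\delta Y$ backward from infinity gives
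\begin{equation}\label{cone}
|Z(\delta Y_{t_1})|\le C\,\Pi_{t_1}(q)\sum_{t\ge t_1}\Pi_{t+1}(q)^{-1}e^{\mu t}|\delta w_t|\le Ce^{(\mu+2\epsilon)t_1}|\delta w_{t_1}| .
\end{equation}
Fix $t_1$ so large that the last coefficient is less than $k/2$. If $\delta w_{t_1}$ points close to the direction $\delta a=e$, then $|Z(\delta Y_{t_1})|>k|\delta w_{t_1}|/2$, which contradicts (\ref{cone}). So the image of the class at time $t_1$ misses an open cone with vertex $w_{t_1}$.

On $\{|v|\le R+1\}$, each step is the identity plus a map with Lipschitz constant $O(\eta)$. Hence $w_0\mapsto w_{t_1}$ is a bi-Lipschitz homeomorphism between neighborhoods of these two points. It follows that $w_0$ is not a density point of its class. Since $w_0$ was arbitrary, Lebesgue's density theorem shows that the class is null. The limit in (iv) now follows from (\ref{diag}).
\end{proof}

\end{document}
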